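\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ECP}{\mathcal{ECP}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sk}{\mathscr{S}}
\newcommand{\xe}{\chi_{eq}}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ty}[1]{\langle #1\rangle}
\DeclareMathOperator{\codim}{codim}

\title{Short proofs for the dimension and the facets\\ of the Equitable Coloring Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\'endez-D\'iaz, Nasini and Sever\'in found the dimension of the Equitable Coloring Polytope and gave conditions under which six families of inequalities define facets of it. We derive these results from one normal form and one short lemma, without assuming that the graph is monotone. Two of the six original statements need an extra hypothesis, and we determine it exactly.
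\end{abstract}

\section{Introduction}

A proper coloring of a graph is \emph{equitable} when the sizes of its color classes differ by at most one. The notion goes back to Meyer \cite{Meyer}. An \emph{$r$-eqcol} is an equitable coloring $c$ with nonempty classes $C_1,\dots,C_r$, and $\xe$ is the least $r$ for which one exists. Some larger values of $r$, up to the number of vertices, may admit no $r$-eqcol. They form the \emph{skip set} $\Sk$, and the graph is \emph{monotone} if $\Sk=\varnothing$.

M\'endez-D\'iaz and Zabala \cite{MZ} studied the polytope of an assignment model for ordinary colorings. M\'endez-D\'iaz, Nasini and Sever\'in \cite{MNS} carried that study over to equitable colorings, after an announcement in \cite{MNS0}. Their central results are the dimension of the polytope, six facet theorems, and lower bounds on the dimension of the faces defined by four of the six families. The dimension and the bounds come from lists of quadratically many colorings, whose affine independence is referred back to the ordinary case. Each facet theorem has its own system of equations, and forty groups of equations are checked in all. Five of the six theorems assume monotonicity, and the authors warn that their proofs become hard to follow without it. We know of no later simplification.

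The purpose of this note is to prove all these results by one short argument. We eliminate the variables of the last color, so that moving a vertex to that color isolates a single coefficient. This gives the dimension at once. For five of the families, one lemma then reduces an equation of the face to a function of three things: the number of colors, the color of one vertex, and one color class. The sixth family is easier still. No independence has to be checked and no system has to be derived. Each dimension bound is obtained by stopping the facet proof halfway.

The tools are not new. We use the standard indirect method for facets \cite{NW}. Our two moves, exchanging colors and giving a vertex a new color, are the operators \emph{swap} and \emph{intro} of \cite{MNS}. Many of our test colorings also come from there; in particular, the pair used in Theorem~\ref{dim} occurs in the proof of \cite[Theorem 41]{MNS}. The exchange in Lemma~\ref{red} is the usual argument for assignment problems with constant objective value (see \cite{CK}). What we add is the normalization and the common reduction.

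Results of \cite{MNS} are numbered as in its arXiv version, which includes the online appendix. Theorems 36 and 39 of that version are false as stated. We add one condition to each and show that it is necessary, so every true instance of them is covered. We do not revisit the results of \cite{MNS} on the constraints of the model and on block and clique inequalities, nor its auxiliary Theorems 16, 22 and 23.

Section~\ref{poly} contains the dimension theorem, the reduction and the two families that are also valid for ordinary colorings. Section~\ref{equi} treats the other four. The Appendix shows that the two added conditions are necessary.

\medskip
We use the following notation. The graph $G=(V,E)$ has $n$ vertices and complement $\overline G$. We write $N(u)$ for the neighborhood of $u$, $N[u]=N(u)\cup\{u\}$, $\delta(u)=|N(u)|$, and $\alpha(S)$ for the largest size of a stable subset of $S$. Let $K$ be the set of those $r$ for which an $r$-eqcol exists, so $|K|=n+1-\xe-|\Sk|$. For $i\ge2$, let
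\[ r_i=\ce{n/(i-1)}-1, \]
which is the largest $r$ with $\ce{n/r}\ge i$. We also put $m=r_3=\ce{n/2}-1$ and $h=\fl{n/2}$.

As in \cite{MNS}, $G$ has $n\ge5$ vertices, at least one edge, no vertex adjacent to all others, and no clique of size $n-1$. A matching of $\overline G$ with $n-r$ edges, completed by singletons, gives the classes of an $r$-eqcol. Since $\overline G$ has two disjoint edges, $n-2,n-1,n\in K$.

\section{The polytope $\ECP$}\label{poly}

An $r$-eqcol $c$ is identified with the vector $(x,w)\in\{0,1\}^{n^2+n}$ in which $x_{vl}=1$ exactly when $c(v)=l$, and $w_l=1$ exactly when $l\le r$. The polytope $\ECP$ is the convex hull of these vectors. We write $z_r=w_r-w_{r+1}$, with $w_{n+1}=0$, for the indicator that exactly $r$ colors are used.

\begin{thm}[{\cite[Theorem 4]{MNS}}]\label{dim}
We have $\dim\ECP=n^2-\xe-|\Sk|-1$, and the equations
\begin{gather*}
w_n=\sum_{v\in V}x_{vn},\qquad x_{vn}=1-\sum_{l<n}x_{vl}\quad(v\in V),\\
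w_l=1\quad(l\le\xe),\qquad w_l=w_{l+1}\quad(l\in\Sk)
\end{gather*}
form a minimal equation system.
\end{thm}

\begin{proof}
The equations hold on $\ECP$. They eliminate their left-hand variables one after another, so they are independent. Call an affine function of the remaining variables \emph{normal}. Its value at an $r$-eqcol $c$ is
\begin{equation}\label{normal}
f(c)=\beta_r+\sum_{v\in V}a_{v,c(v)},\qquad\text{where } a_{vn}=0\text{ and }\beta_n=\beta_{n-1}.
\end{equation}
Here $a_{vl}$ is the coefficient of $x_{vl}$, and $\beta_r$ is the constant term plus the coefficients of $w_1,\dots,w_r$. The numbers $a_{vl}$ and $\beta_r$ ($r\in K$) determine $f$.

Suppose that $f$ vanishes on $\ECP$. Given $v$ and $l<n$, take an $(n-1)$-eqcol in which $v$ shares color $l$ with a non-neighbor. Moving $v$ to color $n$ changes $f$ by $-a_{vl}$, so $a_{vl}=0$. Then \eqref{normal} gives $\beta_r=0$ for all $r\in K$, and $f=0$. Hence every equation of $\ECP$ is a combination of the $n+\xe+|\Sk|+1$ listed ones.
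\end{proof}

From now on, $\F$ is the face defined by the inequality under study, and its colorings are called \emph{tight}. The letter $f$ denotes a normal function vanishing on $\F$, and $\beta=\beta_n=\beta_{n-1}$. We call $\F$ \emph{full} if it contains an $r$-eqcol for every $r\in K$.

\begin{rem}\label{count}
By Theorem~\ref{dim}, if $\F\ne\varnothing$ then these functions $f$ form a space of dimension $\codim\F=\dim\ECP-\dim\F$. So if $p$ homogeneous linear conditions force $f=0$, then $\codim\F\le p$. In particular, \emph{a proper face is a facet if one condition forces $f=0$}. When $\F$ is full it is enough to force all $a_{vl}=0$, by \eqref{normal}.
\end{rem}

The next lemma disposes of most coefficients.

\begin{lem}\label{red}
Let $u\in V$ and $j<n$, and suppose that all $n$-eqcols with $C_j=\{u\}$ are tight. Then, for each $l\notin\{j,n\}$, the coefficients $a_{vl}$ with $v\ne u$ have a common value $a_l$. Moreover:
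\begin{enumerate}
\item[(a)] If the $(n-1)$-eqcols with $C_j=\{u\}$ and $|C_l|=2$ are tight, then $a_l=0$.
\item[(b)] Let $j\le n-2$, and let $P,P'$ be disjoint stable pairs with $u\in P$. If the $(n-2)$-eqcols with $C_j=P$ are tight, then all $a_l$ with $l\le n-2$, $l\ne j$, are equal.
\end{enumerate}
\end{lem}

\begin{proof}
In an $n$-eqcol giving $u,v,v'$ the colors $j,l,n$, exchange $l$ and $n$. This shows $a_{vl}=a_{v'l}$. The colorings in (a) exist because $G-u$ is not complete, and moving a vertex of $C_l$ to color $n$ gives $a_l=0$. In (b), the value of $f$ at an $(n-2)$-eqcol with $C_j=P$ and $C_l=P'$ is $a_l$ plus a number independent of $l$.
\end{proof}

We call $f$ \emph{reduced} if all the $a_l$ vanish. Put $\sigma(v)=a_{vj}$ and $\sigma(C)=\sum_{v\in C}\sigma(v)$. Put $\rho_l=a_{ul}$ for $l\ne j$ and $\rho_j=0$; note that $\rho_n=0$. An $r$-eqcol with $c(u)=l$ and $C_j=C$ has \emph{type} $\ty{r,l,C}$. If $f$ is reduced, each tight coloring of that type gives
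\begin{equation}\label{type}
\beta_r+\rho_l+\sigma(C)=0.
\end{equation}
The next five proofs consist of applying \eqref{type} to a few types. In all five, both sides of the inequality vanish on colorings with fewer than $j$ colors. Validity and fullness therefore need checking only for $r\ge t$, where
\[ t=\max\{j,\xe\}. \]

\subsection{Inequalities from ordinary coloring}

\begin{thm}[{cf.\ \cite[Theorem 33]{MNS}}]\label{rank}
Let $S\subset V$ with $\alpha(S)=2$, and let $j\le m$. Suppose that
\begin{enumerate}
\item[(i)] some pair $P\subset S$ is a class of an $m$-eqcol and an edge of a matching of size $h$ in $\overline G$;
\item[(ii)] each $v\notin S$ lies in a class $\{v,s,s'\}$ of an $m$-eqcol, with $s,s'\in S$;
\item[(iii)] for each $r\in K$ with $j\le r<m$, some $r$-eqcol has two vertices of $S$ in one class.
\end{enumerate}
Then the following rank inequality defines a facet:
\[ \sum_{v\in S}x_{vj}+\sum_{v\in V}x_{v,n-1}\le 2w_j+w_{n-1}-w_n. \]
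\end{thm}

\begin{proof}
The inequality says that $|C_j\cap S|+|C_{n-1}|$ is at most $3$ if $r=n-1$ and at most $2$ otherwise, which is true. It is strict at an $(n-1)$-eqcol with $|C_j|=|C_{n-1}|=1$. The face is full: use (iii) for $r<m$, use (i) with $C_j=P$ for $m\le r<n$, and take $C_j\subset S$ for $r=n$.

Let $P=\{u,u'\}$. By Lemma~\ref{red}, $a_{n-1}=0$ and the other $a_l$ are equal, so one condition makes $f$ reduced. The types $\ty{n,l,\{u'\}}$ give $\rho_l=\rho_n=0$ for all $l\neq j$. The tight $n$-eqcols then give $\sigma=-\beta$ on $S$, and $\ty{n-1,j,P}$ gives $\beta=0$. Finally, $\ty{m,j,P}$ gives $\beta_m=0$, and (ii) gives $\sigma(v)=0$ for $v\notin S$.
\end{proof}

\begin{thm}[{cf.\ \cite[Theorem 34, Corollary 35]{MNS}}]\label{rank2}
Let $S\subset V$ with $\alpha(S)=2$, let $Q=\{q\in S: S\subset N[q]\}$ have at least two elements, and let $j<n$. Suppose that
\begin{enumerate}
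\item[(i)] every component of $\overline G[S\setminus Q]$ contains an odd cycle;
\item[(ii)] for each $v\notin S$ with $Q\subset N(v)$, some equitable coloring has $C_j=\{v,s,s'\}$ with $s,s'\in S$.
\end{enumerate}
Then the following 2-rank inequality defines a facet:
\[ \sum_{v\in S\setminus Q}x_{vj}+2\sum_{v\in Q}x_{vj}\le 2w_j. \]
\end{thm}

\begin{proof}
A class that meets $Q$ has only one vertex in $S$, so the inequality is valid. It is strict when $C_j=\{s\}$ with $s\in S\setminus Q$. Take distinct $u,u'\in Q$. All colorings with $c(u)=j$ are tight, so $\F$ is full, and $f$ is reduced by Lemma~\ref{red}(a).

The types $\ty{n,l,\{u'\}}$ give $\rho=0$. Impose $\beta=0$. The tight colorings with $n$ or $n-1$ colors give $\sigma(C)=0$ when $C$ is a singleton in $Q$, a stable pair meeting $Q$, or a stable pair in $S\setminus Q$. So $\sigma$ vanishes on $Q$ and on every vertex with a non-neighbor in $Q$. It also changes sign along each edge of $\overline G[S\setminus Q]$, so it vanishes there by (i). The colorings with $c(u)=j$ now give $\beta_r=0$ for $r\ge j$, and (ii) gives $\sigma(v)=0$ for the remaining vertices.
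\end{proof}

In \cite{MNS}, the $m$-eqcols needed in these two theorems are spelled out as one stable triple ($n$ odd) or two ($n$ even), plus a perfect matching of the other vertices in $\overline G$. For Theorem~\ref{rank}(i), that matching extends to size $h$ by a pair inside the triple if $n$ is odd. If $n$ is even, it extends by three pairs, since \cite{MNS} requires an edge of $\overline G$ between the two triples.

\section{Inequalities that use equity}\label{equi}

In each theorem of this section, part (a) is the dimension bound of \cite{MNS} and part (b) is the facet result.

\subsection{Subneighborhood inequalities}

Let $u\in V$ and $j<n$, and let $S\subset N(u)$ with $\alpha(S)\ge2$. Put $R=N(u)\setminus S$ and $\gamma_l=\min\{\ce{n/\max\{l,t\}},\alpha(S)\}$. The \emph{subneighborhood inequality} is
\[ \gamma_jx_{uj}+\sum_{v\in S}x_{vj}+\sum_{l>j}(\gamma_j-\gamma_l)x_{ul}\le\gamma_jw_j. \]
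For $r\ge t$, its slack is $0$ if $c(u)=j$, and $\gamma_l-|C_j\cap S|$ if $c(u)=l\ne j$. It is valid because $|C_j|\le\ce{n/\max\{l,t\}}$. The same bound shows that
\begin{equation}\label{inside}
\text{a tight coloring with $c(u)=l\ne j$ and $\gamma_l<\alpha(S)$ has $C_j\subset S$.}
\end{equation}

\begin{thm}[{cf.\ \cite[Theorems 15 and 36]{MNS}}]\label{sub}
(a) $\codim\F\le\ce{n/2}-1+\delta(u)-|S|$.

(b) The face $\F$ is a facet if
\begin{enumerate}
\item[(i)] for $3\le i\le\gamma_j$, some $r_i$-eqcol has $|C_j\cap S|=i$;
\item[(ii)] for each $v\in R$, some equitable coloring has $|C_j\cap S|=\alpha(S)$ and $C_j\cap R=\{v\}$;
\item[(iii)] $R=\varnothing$, or some equitable coloring has $|C_j\cap S|=\alpha(S)$ and $|C_j\cap R|\ne1$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\gamma_n=1$ and $\gamma_l\ge2$ for $l<n$, so an $n$-eqcol with $c(u)\notin\{j,n\}$ is not tight. All colorings with $c(u)=j$ are tight, so $\F$ is full, and $f$ is reduced by Lemma~\ref{red}(a).

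Impose $\beta=0$. The types $\ty{n,j,\{u\}}$, $\ty{n,n,\{s\}}$ for $s\in S$, and $\ty{n-1,j,\{u,v\}}$ for $v\notin N[u]$ show that $\sigma$ vanishes outside $R$. The colorings with $c(u)=j$ then give $\beta_r=0$ for $r\ge j$. If $l\ne j$ and $\gamma_l=2$, the type $\ty{n-1,l,P}$, with $P$ a stable pair in $S$, gives $\rho_l=0$. Since $\gamma_l\ge3$ forces $j,l\le m$, at most $m-1$ values $\rho_l$ and $|R|$ values of $\sigma$ remain. Counting the condition $\beta=0$, we get (a).

For (b), let $l\ne j$ and $i=\gamma_l\ge3$. Then $l\le r_i$, so in the coloring of (i) we can give the class of $u$ color $l$ without changing $C_j$. The result is tight, so $\rho_l=-\sigma(C_j\cap R)$, which depends only on $i$. This is zero if $R=\varnothing$, and also if $i<\alpha(S)$, by \eqref{inside}.

It remains to treat $R\ne\varnothing$. A coloring with $|C_j\cap S|=\alpha(S)$ has nonnegative slack, so it has $\gamma_{c(u)}=\alpha(S)$ and is tight. Hence $\sigma(C_j\cap R)$ has the same value $\tau$ for all such colorings, namely the common value of $-\rho_l$ over $l\ne j$ with $\gamma_l=\alpha(S)$. By (ii), $\sigma=\tau$ on $R$. By (iii), $\tau=0$.
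\end{proof}

Condition (iii) is missing from \cite{MNS}. When $\alpha(S)=2$ an $(n-1)$-eqcol satisfies it, so \cite[Corollary 37]{MNS} follows unchanged.

\subsection{Outside-neighborhood inequalities}

Let $\alpha(N(u))\ge2$ and $j\le h$, and put $\eta_l=\fl{n/\max\{l,t\}}$. The \emph{outside-neighborhood inequality} is
\[ (\eta_j-1)x_{uj}-\sum_{v\notin N[u]}x_{vj}+\sum_{l>t}(\eta_j-\eta_l)x_{ul}\le\sum_{r>t}(\eta_j-\eta_r)z_r. \]
For $r\ge t$, its slack is $|C_j|-\fl{n/r}$ if $c(u)=j$, and $|C_j\setminus N(u)|+\eta_l-\fl{n/r}$ if $c(u)=l\ne j$. Both are nonnegative.

\begin{thm}[{cf.\ \cite[Theorems 21 and 38]{MNS}}]\label{out}
(a) $\codim\F\le 2n+h-\delta(u)-\xe-|\Sk|-4$.

(b) The face $\F$ is a facet if
\begin{enumerate}
\item[(i)] $n$ is even or $\overline G-u$ has a perfect matching;
\item[(ii)] for each $v\notin N[u]$, the pair $\{u,v\}$ is a class of an $h$-eqcol;
\item[(iii)] for $t\le r\le h$: if $\fl{n/r}>\fl{n/(r+1)}$, there are an $r$-eqcol with $C_j\subset N(u)$ and an $r$-eqcol with $u\in C_j$ and $|C_j|=\fl{n/r}$; otherwise, if $r\in K$, some $r$-eqcol is tight.
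\end{enumerate}
\end{thm}

\begin{proof}
An $n$-eqcol with $C_j=\{v\}$, $v\notin N[u]$, is not tight. Lemma~\ref{red}(a) applies to every $l$, so $f$ is reduced. The types $\ty{n,j,\{u\}}$ and $\ty{n,l,\{v\}}$, for $v\in N(u)$ and $l>h$, are tight. They give $\sigma=-\beta$ on $N[u]$ (take $l=n$) and then $\rho_l=0$ for $l>h$. Let $P$ be a stable pair in $N(u)$. The type $\ty{n-1,n-1,P}$ gives $\beta=0$. The type $\ty{n-2,n-2,P}$, obtained by pairing $u$ with a non-neighbor, gives $\beta_{n-2}=0$. There remain $n-1-\delta(u)$ values of $\sigma$, $h-1$ values $\rho_l$ and $|K|-3$ values $\beta_r$. This proves (a).

For (b), note that $\overline G-u$ has a matching of size $n-h-1$, by (i) for odd $n$ and by (ii) for even $n$. So each $r>h$ has a tight $r$-eqcol with $C_j=\{u\}$. Together with (iii), this makes $\F$ full.

Impose $\beta_h=0$. The types $\ty{h,j,\{u,v\}}$ from (ii) are tight and give $\sigma=0$. For $l\le h$, $l\ne j$, let $r$ be the largest integer with $\fl{n/r}=\eta_l$. As $t\le h$ by (ii), we have $\max\{l,t\}\le r\le h$. Take the two $r$-eqcols of (iii), and in the first give the class of $u$ color $l$. Both are tight, so $\beta_r+\rho_l=0=\beta_r$.
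\end{proof}

Conditions (i)--(iii) correspond to conditions (ii)--(iv) of \cite[Theorem 38]{MNS}, whose first condition is not needed.

\subsection{Clique-neighborhood inequalities}

Let $Q$ be a nonempty clique disjoint from $N[u]$, let $3\le k\le\alpha(N(u))+1$, and let $j\le r_k$. Note that $r_k\le m\le n-3$. Put $W=N(u)\cup Q$ and
\[
\pi_l=\begin{cases}k-1&\text{if } l\in\{j,n-1,n\},\\ \max\{0,k-\ce{n/l}\}&\text{otherwise,}\end{cases}
\]
\[
b_r=\begin{cases}\min\{\ce{n/r},\alpha(N(u))+1\}&\text{if }\ce{n/r}>k,\\ k&\text{if }\ce{n/r}\le k\text{ and } r\le n-2,\\ k+1&\text{if } r\ge n-1.\end{cases}
\]
The \emph{clique-neighborhood inequality} is
\[ \sum_{l=1}^n\pi_lx_{ul}+\sum_{v\in W}x_{vj}+\sum_{v\ne u}(x_{v,n-1}+x_{vn})\le\sum_{r\ge j}b_rz_r. \]
To check validity, first let $t\le r\le n-2$. If $c(u)=j$, the left side is $k-1+|C_j\cap Q|\le k\le b_r$. Otherwise it is at most $\max\{0,k-\ce{n/r}\}+\min\{\ce{n/r},\alpha(N(u))+1\}\le b_r$. For $r\ge n-1$, it is at most $k-2+|C_j\cup C_{n-1}\cup C_n|\le k+1$.

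\begin{thm}[{cf.\ \cite[Theorems 27 and 39]{MNS}}]\label{cli}
(a) $\codim\F\le 3n-h-\delta(u)-|Q|-\xe-|\Sk|-4$.

(b) The face $\F$ is a facet if $k\le\ce{n/\xe}$ and
\begin{enumerate}
\item[(i)] for each $v\notin N[u]\cup Q$ there are $q_1,q_2\in Q$, a number $r$ with $\ce{n/3}\le r\le m$, and two $r$-eqcols with $C_j=\{u,v,q_1\}$ and $C_j=\{u,q_2\}$ respectively;
\item[(ii)] for $t\le r\le n-3$: if $\ce{n/r}>\ce{n/(r+1)}$, some $r$-eqcol has $C_j\subset N(u)$, $|C_j|=\ce{n/r}$, $u\in C_r$ and $C_r\cap Q\ne\varnothing$; otherwise, if $r\in K$, some $r$-eqcol is tight;
\item[(iii)] $\ce{n/r_k}=k$.
\end{enumerate}
\end{thm}

\begin{proof}
An $(n-1)$-eqcol with $C_j=\{u\}$ and $|C_{n-1}|=1$ is not tight. Let $P=\{u,q\}$ with $q\in Q$, and let $P'$ be a stable pair in $N(u)$. By Lemma~\ref{red}, $a_{n-1}=0$ and the other $a_l$ are equal, so one condition makes $f$ reduced.

The types $\ty{n,j,\{u\}}$ and $\ty{n,n,\{v\}}$ for $v\in W$ give $\sigma=-\beta$ on $W\cup\{u\}$. Then $\ty{n-1,j,P}$ and $\ty{n-2,j,P}$ give $\beta=\beta_{n-2}=0$, and $\ty{n-1,l,P'}$ gives $\rho_l=0$ for $m<l<n$. There remain $n-1-|W|$ values of $\sigma$, $m-1$ values $\rho_l$ and $|K|-3$ values $\beta_r$. Counting the condition already imposed, we get (a).

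For (b), the coloring specified in (ii) has left side $\max\{k,\ce{n/r}\}\ge b_r$. It is therefore tight, and $\F$ is full. The two colorings in (i) are tight, so $\sigma=0$.

Let $l\le m$, $l\ne j$, and put $i=\min\{k,\ce{n/l}\}\ge3$ and $r=r_i$. Then $\pi_l=k-i$ and $\max\{l,t\}\le r\le m$. Also $\ce{n/r}=i$: this is (iii) if $i=k$, and follows from $r\ge l$ if $i<k$. Hence $b_r=k$. In the $r$-eqcol of (ii), exchange color $r$ either with $l$ or with $j$. In both cases the left side is $k$, so $\beta_r+\rho_l=0=\beta_r$.
\end{proof}

The statement in \cite{MNS} prints $q_1,q_2\in V$ in (i), but its proof takes them in $Q$. Condition (iii) is missing there, and from the special case \cite[Corollary 40]{MNS}. It holds automatically in the earlier parametrization of \cite{MNS0}, where the role of $k$ is played by a number of the form $\ce{n/r}$.

\subsection{$S$-color inequalities}

Let $S\subset\{1,\dots,n\}$ be a set of colors with $S\setminus\{n\}\ne\varnothing$. Put $d_r=|S\cap\{1,\dots,r\}|$ and $e_r=n-r\fl{n/r}$. The \emph{$S$-color inequality} is
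\[ \sum_{l\in S}\sum_{v\in V}x_{vl}\le\sum_{r=1}^n\bigl(d_r\fl{n/r}+\min\{d_r,e_r\}\bigr)z_r. \]
An $r$-eqcol has $e_r$ \emph{large} classes of size $\fl{n/r}+1$ and $r-e_r\ge1$ \emph{small} classes of size $\fl{n/r}$. So the inequality is valid, and it is tight exactly when as many large classes as possible have colors in $S$. In particular, $\F$ is full.

\begin{thm}[{cf.\ \cite[Theorems 31 and 41]{MNS}}]\label{col}
(a) $\codim\F\le n-1-|S\setminus\{n\}|$.

(b) The face $\F$ is a facet if, for some $p\in K$, the set $S$ contains all colors above $p$ and $d_p<e_p$.
\end{thm}

\begin{proof}
All $n$-eqcols are tight, so exchanging colors $l$ and $n$ shows that $a_{vl}$ has one value $a_l$ for all $v$. An $(n-1)$-eqcol with $|C_l|=2$ is tight exactly when $l\in S$. In that case, moving a vertex of $C_l$ to color $n$ gives $a_l=0$. This proves (a).

In (b), we have $p<n$ and some color $l\le p$ is outside $S$, so $\F$ is proper. A tight $p$-eqcol has both a large and a small class with colors outside $S$. Permuting the colors outside $S$, we can give these classes any two distinct colors $l,l'\notin S$. Exchanging them yields $a_l=a_{l'}$. So one condition forces $f=0$.
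\end{proof}

In \cite[Theorem 41]{MNS}, $\overline G$ has a matching $M$ with $2\le|M|\le\fl{(n-1)/2}$, and $S$ has $2|M|-1$ or $2|M|-2$ elements, including all colors above $n-|M|$. This is the case $p=n-|M|$ of (b), since then $e_p=|M|>|S|-|M|=d_p$.

\appendix
\section{The two added conditions}

An affine function that vanishes on a facet agrees on $\ECP$ with a multiple of the slack. So it cannot take both signs on $\ECP$.

\begin{prop}\label{nec}
In each of Theorems~\ref{sub}(b) and~\ref{cli}(b), if (iii) fails and the other hypotheses hold, then $\F$ is not a facet.
\end{prop}

\begin{proof}
\textbf{Theorem~\ref{sub}.} Here $R\ne\varnothing$. By (ii), the set $A=\{l\ne j:\gamma_l=\alpha(S)\}$ is nonempty, and so it contains every $l<j$. Consider
\[ \sum_{v\in R}x_{vj}-\sum_{l\in A}x_{ul}+1-w_j. \]
This vanishes if $r<j$ or $c(u)=j$. It vanishes on the other tight colorings too, by the failure of (iii) if $c(u)\in A$, and by \eqref{inside} otherwise. At an $n$-eqcol it equals $1$ if $C_j\subset R$ and $c(u)=n$, and $-1$ if $C_j\subset S$ and $c(u)\in A$.

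\textbf{Theorem~\ref{cli}.} Put $p=r_k\ge t\ge2$ and $A=\{1,\dots,p\}\setminus\{j\}$. Condition (ii) at $r=p$ gives $\alpha(N(u))\ge\ce{n/p}>k$. Thus $b_r>k$ for $r\le p$, and every tight coloring with $r\le p$ has $c(u)\in A$. If $r>p$ and $c(u)\in A$, the left side is at most $\ce{n/r}<k$ for $r\le n-2$, and at most $3<k+1$ for $r\ge n-1$. So such a coloring is not tight. Hence
\[ \sum_{l\in A}x_{ul}+w_{p+1}-1 \]
vanishes on $\F$. It equals $1$ at an $n$-eqcol with $c(u)\in A$, and $-1$ at a $p$-eqcol with $c(u)=j$.
\end{proof}

Both failures occur under the hypotheses of \cite{MNS}.

\medskip\noindent\textbf{Example.}
Let $G$ be the tree on $\{1,\dots,9\}$ in which $u=1$ is adjacent to $2,\dots,6$, and the other edges are $27$, $38$ and $49$. Up to the names of the colors, its only $2$-eqcol is $23456\,|\,1789$. It also has the equitable colorings
\[ 234\,|\,178\,|\,569,\qquad 234\,|\,17\,|\,56\,|\,89,\qquad 178\,|\,23\,|\,45\,|\,69,\qquad 179\,|\,23\,|\,45\,|\,68, \]
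and $\overline G$ has the matching $17,23,56,89$. So $G$ is monotone and $\xe=2$. Here $r_3=4$ and $r_4=2$.

Take $j=2$ and $S=\{2,3,4,5\}$. These colorings give (i) and (ii) of Theorem~\ref{sub}. The other requirements of \cite[Theorem 36]{MNS}, namely $\ce{n/j}\le\ce{n/\xe}$ and $\alpha(S)\le\ce{n/j}-1$, also hold. But the only class containing $S$ is $S\cup\{6\}$, so (iii) fails and the face is not a facet.

Next take $j=1$, $k=4$ and $Q=\{7\}$. The same colorings give (i) of Theorem~\ref{cli}, and (ii) for $r=2,4$. For $r=3,5,6$, a coloring with $1,7\in C_1$ is tight. So the hypotheses of \cite[Theorem 39]{MNS} hold. But $\ce{9/r_4}=5\ne k$, so this face is not a facet either.

\end{document}
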